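\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{T_{max}}
\newcommand{\ouz}{\overline{u}_0}
\newcommand{\ovz}{\overline{v}_0}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\begin{document}
\title{Large radial solutions of a forager-exploiter model\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Neumann problem for the taxis cascade
\[
 \left\{\begin{array}{l}
 u_t=\Delta u-\chi_1\nabla\cdot(u\nabla w),\\[1mm]
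 v_t=\Delta v-\chi_2\nabla\cdot(v\nabla u),\\[1mm]
 w_t=d\Delta w-\lambda(u+v)w-\mu w+r
 \end{array}\right.
\]
in a ball in $\R^n$. For every $n\ge1$ and $d>1$, all suitably regular radial data give rise to global bounded classical solutions, whatever the size of the data and of the other parameters. The bound for $u$ does not depend on the initial data for $v$, and we show that such a bound holds if and only if $d>1$. For $d>1$ we also prove exponential convergence to a constant state when $\io u_0\le M$ and $\io u_0\cdot\io v_0\le\eps(M)(1+\io v_0)^2$. This includes arbitrarily large exploiter populations.
\end{abstract}

\section{Introduction}
When two species feed on the same resource, one of them may spare itself the search by following the other. Tania et al.\ \cite{tania} described this situation by the system
\begin{equation}\label{00}
 \left\{\begin{array}{l}
 u_t=\Delta u-\chi_1\nabla\cdot(u\nabla w),\\[1mm]
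 v_t=\Delta v-\chi_2\nabla\cdot(v\nabla u),\\[1mm]
 w_t=d\Delta w-\lambda(u+v)w-\mu w+r.
 \end{array}\right.
\end{equation}
Foragers of density $u$ move toward the nutrient $w$, exploiters of density $v$ move toward the foragers, and both consume the nutrient.

For $v\equiv0$ one recovers the chemotaxis-consumption system. Its energy functional gives global classical solutions in the plane \cite{TW12}, and small signals can be treated in any dimension \cite{tao}. For $\mu=r=0$, Shi, Wang and Yang \cite{SWY} recently obtained global classical solutions for large data in all dimensions by localizing that functional. The second taxis term in (\ref{00}) destroys the cancellation behind it. Indeed, (\ref{00}) can undergo Hopf bifurcations \cite{CCJ1}.

In one dimension, Tao and Winkler \cite{TW} proved that solutions of (\ref{00}) are global and bounded. They also showed convergence to constants when the total mass is at most $M$ and one of the two masses is below some $\eps(M)$. Their starting point is that mass conservation bounds $w_x$ in every $L^q$ with $q<\infty$, which is special to $n=1$. In higher dimensions, generalized solutions \cite{win19} and classical solutions \cite{WW} exist under smallness conditions. Other results require superlinear degradation terms \cite{black,WW,wang}, or concern renormalized radial solutions of a variant with singular sensitivities \cite{cao}. For an elliptic nutrient equation, large populations are covered in \cite{CCJ2} when $r$ is small. We know of no large-data result on classical solutions of (\ref{00}) for $n\ge3$, with or without symmetry. In these dimensions the conserved masses give no control at small scales.

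\medskip\noindent
{\bf Main results.}\quad
Let $n\ge1$ and $\Omega=B_R(0)\subset\R^n$. Let $\chi_1,\chi_2,d,\lambda,\mu$ be positive and $r\ge0$. We supplement (\ref{00}) by
\begin{equation}\label{0}
 \partial_\nu u=\partial_\nu v=\partial_\nu w=0\quad\mbox{on }\pO,\qquad (u,v,w)|_{t=0}=(u_0,v_0,w_0),
\end{equation}
where
\begin{equation}\label{init}
 u_0,v_0,w_0\in W^{1,\infty}(\Omega)\mbox{ are radial},\quad 0\le u_0\not\equiv0,\quad 0\le v_0\not\equiv0,\quad w_0>0\mbox{ in }\bom.
\end{equation}
For $n=1$, symmetry is no restriction, since data on $(0,R)$ can be reflected. Bars denote spatial averages.

\begin{theo}\label{T1}
Let $n\ge1$, $d>1$ and $q\in(\max\{n,2\},\infty)$, and assume (\ref{init}). Then (\ref{00})--(\ref{0}) has a unique global classical solution with components in $C^0([0,\infty);W^{1,q}(\Omega))\cap C^{2,1}(\bom\times(0,\infty))$. It is positive for $t>0$, and
\[
 \sup_{t>0}\Big\{\|u(\cdot,t)\|_{W^{1,q}(\Omega)}+\|v(\cdot,t)\|_{W^{1,q}(\Omega)}+\|w(\cdot,t)\|_{W^{1,q}(\Omega)}\Big\}<\infty .
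\]
Moreover, for each $W>0$ there is $K(W)>0$, independent of the initial data and of $\chi_2$ and $\lambda$, such that $\|w_0\|_{L^\infty(\Omega)}\le W$ implies
\begin{equation}\label{univ}
 \|u(\cdot,t)\|_{L^\infty(\Omega)}\le K(W)\|u_0\|_{L^\infty(\Omega)}\qquad\mbox{for all }t>0.
\end{equation}
\end{theo}

The proof gives two-sided bounds for $u/\ouz$ and $v/\ovz$ that do not depend on the exploiter mass. They lead to a convergence result which, for $d>1$, extends that of \cite{TW} already when $n=1$.

\begin{theo}\label{T2}
Let $n\ge1$ and $d>1$. For each $M>0$ there is $\eps(M)>0$ such that if (\ref{init}) holds and
\begin{equation}\label{small}
 \io u_0\le M,\qquad \io u_0\cdot\io v_0\le\eps(M)\Big(1+\io v_0\Big)^2,
\end{equation}
then $(u,v,w)(\cdot,t)$ converges exponentially in $L^\infty(\Omega)$ to $(\ouz,\ovz,w_\star)$ as $t\to\infty$, where $w_\star:=\frac{r}{\lambda(\ouz+\ovz)+\mu}$.
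\end{theo}

Thus a small forager mass suffices regardless of $v_0$. For any given forager mass, both small and large exploiter masses enforce convergence. Our last result shows that the range of $d$ in (\ref{univ}) is optimal.

\begin{theo}\label{T3}
Let $n\ge1$ and $0<d\le1$. For all $W>0$ and $K>0$ there are data satisfying (\ref{init}) and $\|w_0\|_{L^\infty(\Omega)}\le W$ such that $u(0,t)>K\|u_0\|_{L^\infty(\Omega)}$ at some time $t$ in the existence interval of the solution.
\end{theo}

Theorem \ref{T3} is not a blow-up result. We do not decide global existence for $d\le1$ and $n\ge2$, and we do not treat nonradial data.

The only information we use from the third equation is that $w$ is bounded and $w_t\le d\Delta w+r$. This makes $\nabla w$ small at all but boundedly many parabolic scales around a given point; a qualitative version of this observation is central in \cite{SWY}. In Section \ref{S3} we show that under a radial drift each remaining scale costs only a bounded factor, however large the drift is. The condition $d>1$ makes the errors summable over all scales, because the heat kernel of the nutrient then has wider tails than that of the foragers. The resulting linear estimate is applied first to $u$ and then to $v$.

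\section{Local existence and heat kernel estimates}
\begin{lem}\label{loc}
Let $d>0$ and $q\in(\max\{n,2\},\infty)$. For nonnegative radial data in $W^{1,\infty}(\Omega)$, the problem (\ref{00})--(\ref{0}) has a unique maximal classical solution in $C^0([0,\tm);W^{1,q}(\Omega))^3$. It is radial, nonnegative and smooth for $t>0$, and it is unbounded in $W^{1,q}(\Omega)^3$ if $\tm<\infty$. If $T<\tm$, then data close in $W^{1,q}(\Omega)^3$ yield solutions which exist on $[0,T]$ and are close in $C^0([0,T];W^{1,q}(\Omega))^3$. Furthermore, $\io u$ and $\io v$ are conserved, and
\begin{equation}\label{wb}
 w(\cdot,t)\le \|w_0\|_{L^\infty(\Omega)}e^{-\mu t}+\tfrac r\mu(1-e^{-\mu t}).
\end{equation}
Under (\ref{init}), all components are positive for $t>0$.
\end{lem}
\begin{proof}
In the order $(w,u,v)$, the diffusion matrix is triangular with positive diagonal. Amann's theory \cite[Sections 14 and 15]{amann} therefore gives existence, uniqueness, smoothness, continuous dependence and the extensibility criterion, as in \cite[Lemma 2.1]{TW}. The rest follows from uniqueness, integration and the maximum principle.
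\end{proof}

Let $G(t,x,y)$ be the kernel of the Neumann heat semigroup $e^{t\Delta}$ on $\Omega$, and put
\[
 \Gamma_t(x):=(4\pi t)^{-\frac n2}e^{-\frac{|x|^2}{4t}},\qquad \omega_t(x):=t^{-\frac n2}\Big(1+\frac{|x|}{\sqrt t}\Big)^{-n-1}.
\]
Derivatives of $G$ are taken in $y$.

\begin{lem}\label{heat}
For all $a>1$ and $T>0$ there is $C>0$ such that
\begin{equation}\label{G1}
 \Gamma_t(x-y)\le G(t,x,y),\qquad G(t,x,y)+\sqrt t\,|\nabla G(t,x,y)|\le C\,\Gamma_{at}(x-y)
\end{equation}
for $x,y\in\bom$ and $t\in(0,T]$. Moreover, for all $\varphi\in C^1(\bom)$,
\begin{equation}\label{G2}
 \Delta G\ge\frac{|\nabla G|^2}{G}-\frac n{2t}G,\qquad e^{t\Delta}\varphi^2-(e^{t\Delta}\varphi)^2\le2t\,e^{t\Delta}|\nabla\varphi|^2 .
\end{equation}
\end{lem}
\begin{proof}
Since $\Omega$ is convex, $\partial_\nu\Gamma_t(x-\cdot)\le0$ on $\pO$, and the lower bound follows by comparison. The upper bound for $G$ is \cite[Theorem 3.2.9]{davies}. Applied with a smaller $a$, it yields the bound for $\nabla G$ by local gradient estimates on cylinders of size $\sqrt t/2$. The first inequality in (\ref{G2}) is that of Li and Yau \cite[Theorem 1.1]{LY}. In the second, the left side equals $2\int_0^te^{s\Delta}|\nabla e^{(t-s)\Delta}\varphi|^2ds$, and $|\nabla e^{s\Delta}\varphi|^2\le e^{s\Delta}|\nabla\varphi|^2$ in convex domains.
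\end{proof}

\section{A linear problem. Pointwise bounds for large radial drifts}\label{S3}
Let $J=[t_0,t_1]$ have length $\tau_0\in(0,1]$. Let $b(x,t)=\beta(|x|,t)\frac{x}{|x|}$ be smooth in $\bom\times J$ with $b\cdot\nu=0$ on $\pO$. We consider
\begin{equation}\label{lin}
 \rho_t=\Delta\rho-\nabla\cdot(\rho b)\quad\mbox{in }\Omega\times J,\qquad\partial_\nu\rho=0\quad\mbox{on }\pO\times J.
\end{equation}
For $x\in\bom$ and $\sigma\in(0,1]$, let $\U(x,\sigma)$ be the set of nonnegative $U\in C^0(\bom)$ such that
\begin{equation}\label{U}
 \varrho^{-\frac n2}\int_{\Omega\cap B_{\sqrt\varrho}(y)}U\le\Big(\frac\sigma\varrho\Big)^{\frac14}\Big(1+\frac{|y-x|}{\sqrt\sigma}\Big)^{n+1}\qquad\mbox{for all }y\in\bom,\ \varrho\in(0,\sigma].
\end{equation}
Given $A\ge1$, we call $b$ {\em $A$-admissible on $J$} if the following three conditions hold.
\begin{itemize}
\item[(A1)] There are smooth functions $\Psi$ and $D$, and a smooth field $Z$ with $Z\cdot\nu=0$ on $\pO$, such that
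\[
 0\le\Psi\le A,\qquad|b|^2+|\nabla\Psi|^2+|Z|^2\le AD,\qquad D\le\nabla\cdot Z-\Psi_t+A.
\]
\item[(A2)] We have $\int_{t_0}^te^{(t-s)\Delta}|b(\cdot,s)|^2ds\le A$ in $\bom$ for all $t\in J$.
\item[(A3)] For each $(x,t)\in\bom\times J$ there is a function $k\ge0$ with $\int_0^{(t-t_0)/2}k\le A$ such that
\[
 \io|\nabla G(\sigma,x,y)|\,|b(y,t-\sigma)|\,U(y)\,dy\le k(\sigma)\qquad\mbox{for all }\sigma\in(0,\tfrac{t-t_0}2),\ U\in\U(x,\sigma).
\]
\end{itemize}
In this section $b$ is $A$-admissible, and constants depend only on $n$, $R$ and $A$ unless indicated. Our goal is the following estimate, in which $A$ need not be small.

\begin{prop}\label{harnack}
Every positive smooth solution of (\ref{lin}) satisfies, for all $x\in\bom$,
\begin{equation}\label{H1}
 \rho(x,t_1)\le C\io\omega_{\tau_0}(y-x)\rho(y,t_0)\,dy
\end{equation}
and
\begin{equation}\label{H2}
 \overline\rho/C(\tau_0)\le\rho(x,t_1)\le C(\tau_0)\,\overline\rho .
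\end{equation}
\end{prop}

We use the normally reflected diffusion $X$ in $\bom$ with generator $\Delta+b\cdot\nabla$ (see \cite{LS}). It is a continuous strong Markov process, and $\PP_{x,t}$ denotes its law when $X_t=x$. Its transition density is the fundamental solution of (\ref{lin}), so that
\begin{equation}\label{dual}
 \io\varphi\,\rho(\cdot,s)=\io\rho(x,t)\,\E_{x,t}\varphi(X_s)\,dx\qquad\mbox{for }t\le s.
\end{equation}
Put $g(x,s,T):=\int_s^T\big(e^{(s'-s)\Delta}|b(\cdot,s')|^2\big)(x)\,ds'$. By Girsanov's theorem, the law of the driftless process on $[s,T]$ has entropy $\frac14g(x,s,T)$ relative to $\PP_{x,s}$. Pinsker's inequality thus gives
\begin{equation}\label{pinsker}
 \big|\E_{x,s}\varphi(X_T)-(e^{(T-s)\Delta}\varphi)(x)\big|\le\|\varphi\|_{L^\infty(\Omega)}\sqrt{g(x,s,T)}.
\end{equation}

In the next three lemmas, $x\in\bom$ and $[t,t+\tau]\subset J$ are arbitrary, and $h(\cdot,s)$ is the density of $|X_s|$ under $\PP_{x,t}$. By rotational invariance, $h(\xi,s)=|S^{n-1}|\xi^{n-1}\rho(\xi,s)$, where $\rho$ is the radial solution of (\ref{lin}) starting at time $t$ from the uniform probability measure on $\{|y|=|x|\}$. This solution is smooth and positive for $s>t$.

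\subsection{A functional involving a small power}
Functionals of the form $\io\rho^p\phi$ with a signal-dependent weight are common in chemotaxis; see \cite{tao}, and \cite{LW} for $p<1$. Here a small $p$ compensates for the size of $A$. This suffices because the problem is one-dimensional away from the origin.

\begin{lem}\label{ent}
There is $p=p(A)\in(0,\frac12]$ with the following property. Let $I=[\alpha,\alpha+\ell]\subset[0,R]$, where $\ell>0$, and where $\alpha\ge\ell$ if $n\ge2$. Then
\begin{equation}\label{ent1}
 \int_t^{t+\tau}\Big\{\int_Ih^p\beta^2\,d\xi+\sup_Ih^{1+p}\Big\}ds\le C\ell^{1-p}\Big(1+\frac\tau{\ell^2}\Big).
\end{equation}
\end{lem}
\begin{proof}
Let $\zeta=\zeta(|y|)\in[0,1]$ equal $1$ on $I$ and vanish at distance at least $\frac\ell2$ from $I$, with $|\nabla\zeta|\le\frac2\ell$. Write $\phi:=2A-\Psi\in[A,2A]$ and $Y:=\nabla\ln\rho$. By (A1) and integration by parts,
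\begin{align*}
 \frac d{ds}\io\rho^p\phi\zeta^2&\ge p\io\rho^p\big\{(1-p)\phi\zeta^2Y+\zeta^2\nabla\Psi-2\phi\zeta\nabla\zeta\big\}\cdot(Y-b)\\
 &\quad+\io\rho^p\big\{\zeta^2(D-A)+(p\zeta^2Y+2\zeta\nabla\zeta)\cdot Z\big\}\\
 &\ge\io\rho^p\Big\{\zeta^2\big(\tfrac p2|Y|^2+D\big)-c_1p\,\zeta^2\big(|Y|\sqrt D+D\big)\\
 &\hspace{25mm}-c_1\zeta|\nabla\zeta|\big(p|Y|+\sqrt D\big)-A\zeta^2\Big\},
\end{align*}
where $c_1=c_1(A)$ does not depend on $p\le\frac12$. Fix $p$ so that $(c_1^2+c_1)p\le\frac12$. Young's inequality then gives
\begin{equation}\label{ent2}
 \frac d{ds}\io\rho^p\phi\zeta^2\ge\frac1C\io\rho^p\zeta^2\big(|Y|^2+|b|^2\big)-C\io\rho^p\big(\zeta^2+|\nabla\zeta|^2\big).
\end{equation}
On the support of $\zeta$, the function $\tilde h:=\alpha^{n-1}\rho$ (or $\tilde h:=\rho$ if $n=1$) is comparable to $h$. Over that support we therefore have $\int\tilde h\,d\xi\le C$ and $\int\tilde h^pd\xi\le C\ell^{1-p}$. Integrating (\ref{ent2}) in time shows that $\int_t^{t+\tau}\int_I\tilde h^p(|Y|^2+\beta^2)\,d\xi\,ds$ is bounded by the right side of (\ref{ent1}). Finally, integrating $\partial_\xi\tilde h^{\frac{1+p}2}$ from a minimum point of $\tilde h$ in $I$ gives
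\[
 \sup_I\tilde h^{1+p}\le C\ell^{-1-p}+C\int_I\tilde h\,d\xi\cdot\int_I\tilde h^p|Y|^2d\xi .\qedhere
\]
\end{proof}

\subsection{Limiting the transport of mass}
\begin{lem}\label{speed}
There is $c_0>0$ such that for all $j\in\mathbb N$,
\begin{equation}\label{tail}
 \PP_{x,t}\Big(\sup_{t\le s\le t+\tau}|X_s-x|\ge jc_0\sqrt\tau\Big)\le2^{-j}.
\end{equation}
Consequently,
\begin{equation}\label{om}
 \E_{x,t}\,\omega_\sigma(X_{t+\tau}-x_0)\le C\omega_\sigma(x-x_0)\qquad\mbox{for all }x_0\in\bom,\ \sigma\ge\tau .
\end{equation}
\end{lem}
\begin{proof}
Let $\ell=N\sqrt\tau$ with $N\ge1$, and let $I$ be as in Lemma \ref{ent}. Since $\int h\,d\xi=1$, H\"older's inequality and (\ref{ent1}) yield
\[
 \int_t^{t+\tau}\!\!\int_Ih|\beta|\le\Big(\int_t^{t+\tau}\!\!\int_Ih^p\beta^2\Big)^{\frac12}\Big(\int_t^{t+\tau}\sup_Ih^{1-p}\Big)^{\frac12}\le C\ell^{\frac{1-p}{1+p}}\tau^{\frac p{1+p}}=C\ell N^{-\frac{2p}{1+p}}.
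\]
Let $\psi\in C^2(\R)$ equal $0$ to the left of $I$ and $1$ to its right, with $\ell|\psi'|+\ell^2|\psi''|\le C$. Then $\psi'(R)=0$ and $|\Delta\psi(|\cdot|)|\le C\ell^{-2}$. By It\^o's formula and Doob's inequality,
\[
 \E_{x,t}\sup_{t\le s\le t+\tau}\big|\psi(|X_s|)-\psi(|x|)\big|\le C\big(N^{-\frac{2p}{1+p}}+N^{-2}+N^{-1}\big).
\]
We can thus fix $N$ such that $|X|$ crosses any given interval of this type with probability at most $\frac18$. To differ from $|x|$ by $2\ell$, it must cross $[|x|+\ell,|x|+2\ell]$ or $[|x|-\ell,|x|]$, and in the second case $|x|\ge2\ell$. Hence, with probability at least $\frac34$, we have $\big||X_s|-|x|\big|<2\ell$ throughout $[t,t+\tau]$.

If $|x|\le4\ell$, this event implies $|X_s-x|<10\ell$. If $|x|>4\ell$, we stop $X$ when $\big||X_s|-|x|\big|=2\ell$ and apply It\^o's formula to $\Theta(y):=y/|y|$. Drift and reflection are radial and do not contribute, so the stopped process satisfies $\E_{x,t}\sup_s|\Theta(X_s)-\Theta(x)|\le C\sqrt\tau/|x|$. Since
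\[
 |X_s-x|\le\big||X_s|-|x|\big|+|x|\,|\Theta(X_s)-\Theta(x)|,
\]
Markov's inequality gives (\ref{tail}) for $j=1$. The strong Markov property extends it to all $j$. Then (\ref{om}) follows from
\begin{equation}\label{shift}
 \omega_\sigma(y-x_0)\le\Big(1+\frac{|y-x|}{\sqrt\sigma}\Big)^{n+1}\omega_\sigma(x-x_0).
\end{equation}
\end{proof}

\subsection{Excluding persistent concentration}
We first record two consequences of (A2). If $b$ is extended by zero beyond $t_1$, then (A2) remains true for $t>t_1$. Evaluating it at time $t+2\tau$ and using $G\ge\Gamma$ gives
\begin{equation}\label{carl}
 \int_t^{t+\tau}\!\!\int_{\Omega\cap B_{\sqrt\tau}(y)}|b|^2\le C\tau^{\frac n2}\qquad\mbox{for all }y\in\bom .
\end{equation}
Next, we evaluate (A2) at the origin and integrate over the times in $(t,t+2\tau)$. Since $\int_0^\tau\Gamma_\sigma(y)d\sigma\ge|y|^{2-n}/C$ for $|y|\le2\sqrt\tau$, this gives
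\begin{equation}\label{newton}
 \int_t^{t+\tau}\!\!\int_0^{\min\{2\sqrt\tau,R\}}\beta^2\xi\,d\xi\,ds\le C\tau .
\end{equation}
The last integral is a planar $L^2$ norm, whatever $n$ is. Near the origin we therefore regard $h/\xi$ as a planar density.

\begin{lem}\label{spread}
For each $N\ge1$ there is $s\in(t,t+\tau)$ such that $h(\xi,s)\le C(N)\tau^{-\frac12}$ for all $\xi\in(0,R)$ with $\big|\xi-|x|\big|\le N\sqrt\tau$.
\end{lem}
\begin{proof}
Let $\ell:=\min\{\sqrt\tau,\frac R2\}$, which is comparable to $\sqrt\tau$. The part of the stated range lying in $[\frac\ell2,R]$ is covered by $C(N)$ subintervals of $[\frac\ell2,R]$ of length $\frac\ell2$. By (\ref{ent1}) and Chebyshev's inequality, the claimed bound holds there for all $s$ outside a set of measure $\frac\tau4$. For $n=1$ the same argument covers $(0,\frac\ell2)$.

For $n\ge2$, put $z:=h/\xi$, $L:=\ln(1+\ell^2z)$ and $\vartheta:=1-e^{-L}$. Then
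\[
 \xi z_s=\big(\xi z_\xi-(n-2)z-\xi z\beta\big)_\xi,\qquad\int_0^RL\,\xi\,d\xi\le\ell^2,
\]
and the flux in brackets vanishes at $\xi=0$. Let $\zeta$ equal $1$ on $[0,\ell]$, vanish for $\xi\ge2\ell$, and be affine in between. We compute
\[
 \frac d{ds}\int_0^R\zeta^2L\,\xi\,d\xi=\int_0^R\big(\zeta^2L_\xi-2\zeta\zeta_\xi\big)\Big(L_\xi-\vartheta\beta-\frac{n-2}\xi\vartheta\Big)\xi\,d\xi .
\]
Here $\vartheta L_\xi=(L-\vartheta)_\xi$, and $L(0,s)=0$ if $n\ge3$. The terms containing $n-2$ therefore add up to $2(n-2)\int_0^R\zeta\zeta_\xi L\,d\xi\ge-C$. By Young's inequality,
\[
 \frac d{ds}\int_0^R\zeta^2L\,\xi\,d\xi\ge\frac12\int_0^\ell L_\xi^2\,\xi\,d\xi-C\int_0^{2\ell}\beta^2\xi\,d\xi-C .
\]
In view of (\ref{newton}), we have $\int_0^\ell L_\xi^2\xi\,d\xi\le C$ for all $s$ outside a set of measure $\frac\tau4$. Also $L(\cdot,s)\le3$ somewhere in $(\frac\ell2,\ell)$. For such $s$ and $\xi<\frac\ell2$, the Cauchy-Schwarz inequality gives
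\[
 L(\xi,s)\le3+\big(C\ln\tfrac\ell\xi\big)^{\frac12}\le C+\ln\tfrac\ell\xi .
\]
This implies $h=\xi z\le C/\ell$.
\end{proof}

\subsection{A Morrey-type estimate}
\begin{lem}\label{morrey}
For all $x,x_0\in\bom$, $[t,t+\tau]\subset J$ and $\sigma\in(0,\tau]$,
\[
 \E_{x,t}\,\omega_\sigma(X_{t+\tau}-x_0)\le C\Big(\frac\tau\sigma\Big)^{\frac14}\omega_\tau(x-x_0).
\]
\end{lem}
\begin{proof}
We write $\omega_\tau$ for $\omega_\tau(\cdot-x_0)$. Let $\kappa\ge4$ and $T:=t+\tau-\frac\tau\kappa$. Since $\omega_{\tau/\kappa}\le\kappa^{\frac n2}\omega_\tau$, (\ref{om}) always gives
\begin{equation}\label{bad}
 \E_{x,t}\,\omega_{\tau/\kappa}(X_T)\le C\kappa^{\frac n2}\omega_\tau(x).
\end{equation}

{\em Step 1.} We claim that there are $c_1\ge2$, independent of $\kappa$, and $\eps=\eps(\kappa)>0$ such that
\begin{equation}\label{good}
 \int_t^T\!\!\io\omega_\tau|b|^2\le\eps\qquad\mbox{implies}\qquad\E_{x,t}\,\omega_{\tau/\kappa}(X_T)\le c_1\omega_\tau(x)\quad\mbox{for all }x\in\bom .
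\end{equation}
Outside $B:=B_{\sqrt\tau}(x_0)$ we have $\omega_{\tau/\kappa}\le2^{n+1}\omega_\tau$. By (\ref{om}) it thus suffices to treat $\varphi:=\omega_{\tau/\kappa}{\bf 1}_B$. By (\ref{tail}) there is $L=L(\kappa)$ such that $\E_{x,t}\varphi(X_T)\le\omega_\tau(x)$ whenever $|x-x_0|\ge L\sqrt\tau$.

Let now $|x-x_0|<L\sqrt\tau$. Then $\eta:=\kappa^{-\frac n2}(1+L)^{-n-1}$ satisfies $\eta\|\varphi\|_{L^\infty(\Omega)}\le\omega_\tau(x)$. By (\ref{tail}), choose $N=N(\kappa)$ so that $X$ leaves $B_{N\sqrt\tau}(x)$ before time $t+\tau$ with probability at most $\eta$. Lemma \ref{spread} provides $s\in(t,t+\frac\tau2)$ with
\[
 h(\cdot,s)\le C(\kappa)\tau^{-\frac12}\qquad\mbox{on }S:=\big\{\xi\in(0,R):\big|\xi-|x|\big|\le N\sqrt\tau\big\}.
\]
The function $g:=g(\cdot,s,T)$ is radial. By (\ref{G1}) and (\ref{shift}) we have $e^{s'\Delta}\omega_\tau\le C\omega_\tau$ for $s'\le\tau$, and therefore $\io\omega_\tau g\le C\eps$. For $\theta>0$ and $\xi\in S$ with $\xi\ge\theta\sqrt\tau$, the integral of $\omega_\tau$ over $\{|y|=\xi\}$ is at least $\tau^{-\frac12}/C(\theta,\kappa)$. The radii in $S$ at which $g>\eta^2$ thus form a set of measure at most $\big(\theta+C(\theta,\kappa)\eps\big)\sqrt\tau$. Choosing first $\theta$ and then $\eps$ small, we achieve $\PP_{x,t}(g(X_s)>\eta^2)\le2\eta$. The Markov property and (\ref{pinsker}) now give
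\[
 \E_{x,t}\varphi(X_T)\le\E_{x,t}\big(e^{(T-s)\Delta}\varphi\big)(X_s)+3\eta\|\varphi\|_{L^\infty(\Omega)}.
\]
Here $T-s\in[\frac\tau4,\tau]$, and $\varphi$ vanishes outside $B$ with $\io\varphi\le C$. Hence $e^{(T-s)\Delta}\varphi\le C\omega_\tau$ with $C$ independent of $\kappa$, and (\ref{om}) proves the claim.

{\em Step 2.} Fix $\kappa:=c_1^4$. Put $t^\star:=t+\tau$ and $\tau_{(i)}:=\kappa^{-i}\tau$, and let $J_i:=[t^\star-\tau_{(i)},t^\star-\tau_{(i+1)}]$. Call $i\ge0$ {\em bad} if $\int_{J_i}\io\omega_{\tau_{(i)}}|b|^2>\eps$. By (\ref{carl}), the region $|y-x_0|>L'\sqrt{\tau_{(i)}}$ contributes at most $C/L'$ to this integral, and we fix $L'$ with $C/L'\le\frac\eps2$. In the complementary region, $\omega_{\tau_{(i)}}(y)\le CG(t^\star-s,x_0,y)$ for $s\in J_i$. So (A2) at $(x_0,t^\star)$ shows that the number of bad indices is at most $C$.

Let $j$ satisfy $\tau_{(j+1)}<\sigma\le\tau_{(j)}$. On $J_0,\dots,J_{j-1}$ we apply (\ref{bad}) for bad indices and (\ref{good}) for the others. On $[t^\star-\tau_{(j)},t^\star]$ we apply (\ref{om}). The Markov property yields the total factor $Cc_1^j=C\kappa^{\frac j4}\le C(\tau/\sigma)^{\frac14}$.
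\end{proof}

\subsection{Pointwise bounds. Proof of Proposition \ref{harnack}}
\begin{proof}[Proof of Proposition \ref{harnack}]
Fix $x\in\bom$. For $\sigma\in(0,\tau_0]$ let
\[
 \Phi(\sigma):=\io G(\sigma,x,y)\rho(y,t_1-\sigma)\,dy,\qquad V(\sigma):=\io\omega_\sigma(y-x)\rho(y,t_1-\sigma)\,dy,
\]
and $\Phi^\star(\sigma):=V(\tau_0)+\max_{[\sigma,\tau_0]}\Phi$. Let $L\ge2$. We have $\omega_\sigma\le C(L)\Gamma_\sigma$ in $B_{L\sqrt\sigma}(0)$, and $\omega_\sigma\le\frac{2^{n+1}}L\omega_{L^2\sigma}$ outside this ball. By (\ref{G1}), (\ref{dual}) and (\ref{om}), we can therefore fix $L$ such that
\[
 V(\sigma)\le C\Phi(\sigma)+\tfrac12V(L^2\sigma)\quad\mbox{if }L^2\sigma\le\tau_0,\qquad V(\sigma)\le CV(\tau_0)\quad\mbox{otherwise}.
\]
Iteration gives $V\le C\Phi^\star$. Since $\Phi\le CV$, we also have $\Phi^\star(\frac{\tau_0}2)\le CV(\tau_0)$.

For $\varrho\le\sigma\le\frac{\tau_0}2$ and $y\in\bom$, we apply Lemma \ref{morrey} on $[t_1-2\sigma,t_1-\sigma]$. Together with (\ref{dual}) and (\ref{shift}), it shows that
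\[
 \io\omega_\varrho(\cdot-y)\rho(\cdot,t_1-\sigma)\le C\Big(\frac\sigma\varrho\Big)^{\frac14}\Big(1+\frac{|y-x|}{\sqrt\sigma}\Big)^{n+1}V(2\sigma).
\]
Thus $\rho(\cdot,t_1-\sigma)/(C\Phi^\star(\sigma))$ belongs to $\U(x,\sigma)$. As $\Phi'=-\io\rho\,b\cdot\nabla G$, (A3) implies
\[
 \Phi^\star(\sigma)\le CV(\tau_0)+C\int_\sigma^{\tau_0/2}k\,\Phi^\star .
\]
By Gronwall's lemma, $\Phi^\star\le CV(\tau_0)$, and $\sigma\searrow0$ gives (\ref{H1}). The upper bound in (\ref{H2}) follows.

For the lower bound we use the logarithmic argument of Nash and Moser. Let $\overline\rho=1$. Applying (\ref{H1}) on subintervals $[t_0,s]$, we find $c_1=c_1(\tau_0)$ with $\rho\le c_1$ for $s\ge t_0+\frac{\tau_0}4$. At such times $|\{\rho\ge\frac12\}|\ge|\Omega|/(2c_1)$. By Poincar\'e's inequality, $m(s):=\io\ln\frac{c_1}{\rho}\ge0$ thus satisfies
\[
 m'\le-\frac12\io|\nabla\ln\rho|^2+\frac12\io|b|^2\le-\frac{m^2}{C(\tau_0)}+C(\tau_0)+\frac12\io|b|^2 .
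\]
Since $\int_J\io|b|^2\le A|\Omega|$ by (A2), it follows that $m(t_0+\frac{\tau_0}2)\le C(\tau_0)$. Finally, from $(\ln\rho)_t\ge\Delta\ln\rho-\frac14|b|^2-\nabla\cdot b$ we obtain
\begin{equation}\label{jensen}
 \ln\rho(x,t_1)\ge\big(e^{\tau\Delta}\ln\rho(\cdot,t_1-\tau)\big)(x)+\int_0^\tau\!\!\io\Big\{\nabla G\cdot b-\frac14G|b|^2\Big\}dy\,d\sigma,
\end{equation}
where $G=G(\sigma,x,y)$ and $b=b(y,t_1-\sigma)$. Take $\tau=\frac{\tau_0}2$. The first term is at least $-C(\tau_0)$. The second is at least $-C$ by (A2) and (A3), because the constant $1/|B_1(0)|$ belongs to $\U(x,\sigma)$.
\end{proof}

\section{Global existence and boundedness. Proof of Theorem \ref{T1}}
In this section $d>1$, (\ref{init}) holds and $\|w_0\|_{L^\infty(\Omega)}\le W$. We may assume $W\ge\frac r\mu$, so that $w\le W$ by (\ref{wb}). Unless indicated, constants depend only on $n,R,\chi_1,d,r$ and $W$. By $J=[t_0,t_1]$ we denote a subinterval of $(0,\tm)$ of length at most $1$. With $f:=(\lambda(u+v)+\mu)w\ge0$ we have
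\begin{equation}\label{w2}
 w_t=d\Delta w-f+r,\qquad(w^2)_t\le d\Delta w^2-2d|\nabla w|^2+2rW .
\end{equation}
Duhamel's formula therefore gives
\begin{equation}\label{kato}
 \int_0^{t-t_0}\!\!\io G(d\sigma,x,y)\big(f+|\nabla w|^2\big)(y,t-\sigma)\,dy\,d\sigma\le C\qquad\mbox{for all }(x,t)\in\bom\times J.
\end{equation}

\subsection{Estimating $u$}
Condition (A3) is linear in $b$, so the quadratic bound in (\ref{kato}) does not suffice. We show that the mean oscillations of $w$ themselves are summable over the scales. Write $\tilde w:=w-rt$.

\begin{lem}\label{osc}
Let $d'\in(0,d)$ and $(x,t)\in\bom\times J$. Then there is a continuous function $c$ such that
\[
 E(\sigma):=\io\Gamma_{d'\sigma}(y-x)\Big\{f(y,t-\sigma)+\frac{|\tilde w(y,t-\sigma)-c(\sigma)|}\sigma\Big\}dy
\]
satisfies $\int_0^{t-t_0}E\le C(d')$.
\end{lem}
\begin{proof}
The term with $f$ is covered by (\ref{kato}) and (\ref{G1}). The function
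\[
 m(\ell):=\max\big\{\tilde w(y,s):\ y\in\bom,\ |y-x|\le\ell,\ \max\{t_0,t-\ell^2\}\le s\le t\big\}
\]
is nondecreasing on $(0,\infty)$, with oscillation at most $W+r$. Fix $\theta\in(0,1)$ with $d(1-\theta^2)>d'$. Let $c(\sigma):=m(\theta\sqrt\sigma)$, and let this maximum be attained at $(x',t')$. By (\ref{G1}), the kernel $H:=G(d(t'-t+\sigma),x',\cdot)$ satisfies
\[
 \Gamma_{d'\sigma}(\cdot-x)/C(d')\le H\le C(d')\,\Gamma_{2d\sigma}(\cdot-x).
\]
Since $\tilde w_t\le d\Delta\tilde w$, we have $\io H\,(\tilde w(\cdot,t-\sigma)-c(\sigma))\ge0$. Using also $\tilde w(y,t-\sigma)\le m(\sqrt\sigma+|y-x|)$, we find
\begin{align*}
 \io H\,|\tilde w(\cdot,t-\sigma)-c(\sigma)|&\le2\io H\,\big(\tilde w(\cdot,t-\sigma)-c(\sigma)\big)_+\\
 &\le C(d')\int_{\R^n}\Gamma_{2d}(\xi)\big\{m((1+|\xi|)\sqrt\sigma)-m(\theta\sqrt\sigma)\big\}d\xi .
\end{align*}
The integral of the last bracket against $\frac{d\sigma}\sigma$ telescopes and is at most $2(W+r)\ln\frac{1+|\xi|}\theta$. This is integrable against $\Gamma_{2d}$.
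\end{proof}

\begin{lem}\label{ub}
The field $\chi_1\nabla w$ is $C$-admissible on $J$. Hence (\ref{univ}) holds for $t<\tm$, and for each $\tau\in(0,1]$,
\begin{equation}\label{u2}
 \ouz/C(\tau)\le u\le C(\tau)\,\ouz\qquad\mbox{in }\bom\times(\tau,\tm).
\end{equation}
\end{lem}
\begin{proof}
By (\ref{w2}), (A1) holds with $\Psi=w^2$, $Z=d\nabla w^2$ and $D=2d|\nabla w|^2$. Since $d>1$, (\ref{G1}) gives $G(\sigma,x,y)\le CG(d\sigma,x,y)$, so (A2) follows from (\ref{kato}).

For (A3), we use $d>1$ again to fix $a>1$ with $d':=a^2\frac{1+d}2<d$. For $\sigma<\frac{t-t_0}2$, Duhamel's formula on $[t-2\sigma,t-\sigma]$ yields
\begin{align*}
 |\nabla w(y,t-\sigma)|&\le C\sigma^{-\frac12}\io\Gamma_{ad\sigma}(y-z)\,|\tilde w(z,t-2\sigma)-c(2\sigma)|\,dz\\
 &\quad+C\int_0^\sigma\varrho^{-\frac12}\io\Gamma_{ad\varrho}(y-z)f(z,t-\sigma-\varrho)\,dz\,d\varrho .
\end{align*}
We multiply by $|\nabla G(\sigma,x,y)|U(y)\le C\sigma^{-\frac12}\Gamma_{a\sigma}(y-x)U(y)$ and integrate in $y$, using Lemma \ref{conv} from the appendix. For $\varrho\le\sigma$ we have $a^2(\sigma+d\varrho)\le d'(\sigma+\varrho)$, and hence $\Gamma_{a^2(\sigma+d\varrho)}\le C\Gamma_{d'(\sigma+\varrho)}$. We may therefore take
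\[
 k(\sigma):=CE(2\sigma)+C\int_0^\sigma\sigma^{-\frac14}\varrho^{-\frac34}E(\sigma+\varrho)\,d\varrho .
\]
The integral $\int_0^s\sigma^{-\frac14}(s-\sigma)^{-\frac34}d\sigma$ is finite and independent of $s$. So Lemma \ref{osc} gives $\int_0^{(t-t_0)/2}k\le C$.

Now (\ref{H2}) implies (\ref{u2}), and with it (\ref{univ}) for $t>1$. For $t\le1$, (\ref{univ}) follows from (\ref{H1}) as $t_0\searrow0$.
\end{proof}

\subsection{Estimating $v$}
We next show that $\nabla u$ inherits admissibility. Fix $\tau\in(0,1]$, let $J\subset(\tau,\tm)$, and write $\hat u:=u/\ouz$. Constants may now also depend on $\tau$. The main point is an analogue of (\ref{kato}) with a kernel strictly wider than that of the first equation.

\begin{lem}\label{wide}
Let $d_1:=\min\{\frac{1+d}2,1+\frac1n\}$ and $F:=|\nabla\hat u|^2+|\nabla w|^2+f$. Then
\[
 \int_0^{t-t_0}\!\!\io G(d_1\sigma,x,y)F(y,t-\sigma)\,dy\,d\sigma\le C\qquad\mbox{for all }(x,t)\in\bom\times J.
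\]
\end{lem}
\begin{proof}
As $d_1<d$, the last two summands of $F$ are covered by (\ref{kato}) and (\ref{G1}). For $s\in[t_0,t)$, put
\[
 H:=G(d_1(t-s),x,\cdot),\qquad\psi:=\hat u-\io H\hat u,\qquad B:=\chi_1\hat u\nabla w .
\]
Since $\io H\psi=0$,
\[
 \frac d{ds}\io\psi^2H=-(d_1-1)\io\psi^2\Delta H-2\io|\nabla\hat u|^2H+2\io H\,B\cdot\nabla\hat u+2\io\psi\,B\cdot\nabla H .
\]
The two inequalities in (\ref{G2}) give
\[
 -\io\psi^2\Delta H\le-\io\psi^2\frac{|\nabla H|^2}H+n\io|\nabla\hat u|^2H .
\]
Using $n(d_1-1)\le1$ and Young's inequality, we obtain
\[
 \frac d{ds}\io\psi^2H+\frac12\io|\nabla\hat u|^2H\le\Big(2+\frac1{d_1-1}\Big)\io|B|^2H .
\]
By (\ref{u2}), $|\psi|\le C$ and $|B|\le C|\nabla w|$. Integration in $s$ completes the proof.
\end{proof}

\begin{lem}\label{vb}
If $\io u_0\le M$, then there is $K=K(W,M,\tau,\chi_2)$, independent of $v_0$, such that
\[
 \ovz/K\le v\le K\ovz\qquad\mbox{in }\bom\times(2\tau,\tm).
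\]
\end{lem}
\begin{proof}
A bounded multiple of an admissible field is admissible, with a larger constant. As $\chi_2\nabla u=\chi_2\ouz\nabla\hat u$, by Proposition \ref{harnack} it suffices to show that $\nabla\hat u$ is $C$-admissible on $J$. By (\ref{u2}) there is $c_1>0$ with
\[
 (\hat u^2)_t\le\nabla\cdot\big(\nabla\hat u^2-2\chi_1\hat u^2\nabla w\big)-|\nabla\hat u|^2+c_1|\nabla w|^2 .
\]
Let $c_2:=\frac{c_1+1}{2d}$. In view of (\ref{w2}), (A1) holds with
\[
 \Psi=\hat u^2+c_2w^2,\qquad Z=\nabla\hat u^2-2\chi_1\hat u^2\nabla w+c_2d\nabla w^2,\qquad D=|\nabla\hat u|^2+|\nabla w|^2 .
\]
Condition (A2) follows from Lemma \ref{wide} and (\ref{G1}).

For (A3), we eliminate $\Delta w$ by passing to $\phi:=\ln\hat u+\frac{\chi_1}{d-1}w$. This function is bounded, satisfies $\partial_\nu\phi=0$, and solves
\[
 \phi_t-\Delta\phi=|\nabla\ln\hat u|^2-\chi_1\nabla\ln\hat u\cdot\nabla w+\frac{\chi_1}{d-1}(r-f).
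\]
Up to an additive constant, the right side is bounded in modulus by $CF$. With $a:=\sqrt{d_1}$ and $\sigma<\frac{t-t_0}2$, we thus have
\[
 |\nabla\phi(y,t-\sigma)|\le C(t-t_0)^{-\frac12}+C\int_0^{t-t_0-\sigma}\varrho^{-\frac12}\io\Gamma_{a\varrho}(y-z)F(z,t-\sigma-\varrho)\,dz\,d\varrho .
\]
Let $E_1(s):=\io\Gamma_{d_1s}(z-x)F(z,t-s)\,dz$, so that $\int_0^{t-t_0}E_1\le C$ by Lemma \ref{wide}. For $U\in\U(x,\sigma)$, Lemma \ref{conv} bounds $\io|\nabla G|\,|\nabla\phi|\,U$ by
\[
 C(t-t_0)^{-\frac12}\sigma^{-\frac12}+C\int_0^{t-t_0-\sigma}(\sigma\varrho)^{-\frac12}\max\Big\{1,\frac\sigma\varrho\Big\}^{\frac14}E_1(\sigma+\varrho)\,d\varrho .
\]
Substituting $s=\sigma+\varrho$ as before, we see that the integral of this expression over $\sigma\in(0,\frac{t-t_0}2)$ is at most $C$. Since $|\nabla\hat u|\le C(|\nabla\phi|+|\nabla w|)$, (A3) follows from this and Lemma \ref{ub}.
\end{proof}

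\begin{proof}[Proof of Theorem \ref{T1}]
Let $\tau:=\min\{1,\frac14\tm\}$. By Lemmas \ref{loc}, \ref{ub} and \ref{vb}, the functions $u$, $v$ and $f$ are bounded in $\Omega\times(0,\tm)$. Fix $m>n+2$. Parabolic $L^m$ theory \cite[Chapter IV]{LSU} bounds $w$ in $W^{2,1}_m$, uniformly on time intervals of length at most $1$ that stay away from $t=0$. In particular, $\nabla w$ is bounded there. The same theory then applies to
\[
 u_t-\Delta u+\chi_1\nabla w\cdot\nabla u=-\chi_1u\Delta w,
\]
and after that to $v_t-\Delta v+\chi_2\nabla u\cdot\nabla v=-\chi_2v\Delta u$. Thus all three gradients are bounded in $\Omega\times(\tau,\tm)$. Lemma \ref{loc} now gives $\tm=\infty$ and the bound in $W^{1,q}(\Omega)$. Inequality (\ref{univ}) was shown in Lemma \ref{ub}.
\end{proof}

\section{Exponential convergence. Proof of Theorem \ref{T2}}
We modify the conditional energy functional of \cite{TW}. The new input is the lower bound for $v$, which makes $w$ small and strongly damped when $\ovz$ is large.

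\begin{proof}[Proof of Theorem \ref{T2}]
By (\ref{wb}), eventually $w\le\frac r\mu+1$. Restarting at such a time, we obtain from Lemmas \ref{ub} and \ref{vb} a constant $K=K(M)$ such that $u\le K\ouz$ and $\ovz/K\le v\le K\ovz$ for all large $t$. Let $\Lambda:=\mu+\lambda\ovz/K$. Then $\lambda(u+v)+\mu\ge\Lambda$, and by comparison $w\le\frac{r+1}\Lambda$, for all large $t$. We only consider such times. Put $\delta:=\frac{\chi_1\Lambda^2}{8\lambda(r+1)}$. If $\eps(M)$ is small enough, (\ref{small}) implies
\begin{equation}\label{gain}
 \chi_1^2\chi_2K^2\ouz\ovz\le\delta .
\end{equation}
Since $\nabla w=0$ on $\pO$, integration by parts gives
\begin{align*}
 \frac d{dt}\io\frac{|\nabla w|^2}w&=-2d\io w|D^2\ln w|^2-2\lambda\io\nabla(u+v)\cdot\nabla w\\
 &\quad-\io\Big(\lambda(u+v)+\mu+\frac rw\Big)\frac{|\nabla w|^2}w .
\end{align*}
Also $\frac d{dt}\io u\ln u\le\chi_1\io\nabla u\cdot\nabla w$. Hence $\F_0:=\io u\ln\frac u{\ouz}+\frac{\chi_1}{2\lambda}\io\frac{|\nabla w|^2}w$ satisfies
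\[
 \F_0'\le-\frac{\chi_1\Lambda}{2\lambda}\io\frac{|\nabla w|^2}w-\chi_1\io\nabla v\cdot\nabla w\le-\frac{\chi_1\Lambda}{4\lambda}\io\frac{|\nabla w|^2}w-\delta\io|\nabla w|^2+\frac{\chi_1^2}{4\delta}\io|\nabla v|^2 .
\]
Moreover,
\begin{align*}
 \frac d{dt}\io(u-\ouz)^2+\io|\nabla u|^2&\le\chi_1^2K^2\ouz^2\io|\nabla w|^2,\\
 \frac d{dt}\io(v-\ovz)^2+\io|\nabla v|^2&\le\chi_2^2K^2\ovz^2\io|\nabla u|^2 .
\end{align*}
Let $b_2:=\frac{\chi_1^2}{2\delta}$ and $b_1:=2\chi_2^2K^2\ovz^2b_2$. Then (\ref{gain}) says that $b_1\chi_1^2K^2\ouz^2\le\delta$. Therefore $\F:=\F_0+b_1\io(u-\ouz)^2+b_2\io(v-\ovz)^2$ obeys
\[
 \F'\le-\frac{\chi_1\Lambda}{4\lambda}\io\frac{|\nabla w|^2}w-\frac{b_1}2\io|\nabla u|^2-\frac{b_2}2\io|\nabla v|^2 .
\]
As $0\le\io u\ln\frac u{\ouz}\le\frac1{\ouz}\io(u-\ouz)^2$, Poincar\'e's inequality shows that $\F$ decays exponentially. By interpolation with the $W^{1,q}$ bounds, $u-\ouz$ and $v-\ovz$ decay exponentially in $L^\infty(\Omega)$. The same follows for $w-w_\star$ by comparison in
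\[
 (w-w_\star)_t=d\Delta(w-w_\star)-\big(\lambda(\ouz+\ovz)+\mu\big)(w-w_\star)-\lambda(u-\ouz+v-\ovz)w .\qedhere
\]
\end{proof}

\section{Unlimited amplification for $d\le1$. Proof of Theorem \ref{T3}}
We let a front of exploiters close in on the origin in a self-similar way. For $d\le1$, the foragers it drives inward gain arbitrarily much compared with the loss of nutrient at the center. In view of (\ref{jensen}), the relevant quantity is
\[
 I_T[w]:=\int_0^T\!\!\int_{\R^n}\Big\{\chi_1\nabla\Gamma_{T-t}\cdot\nabla w-\frac{\chi_1^2}4\Gamma_{T-t}|\nabla w|^2\Big\}dx\,dt .
\]

\begin{lem}\label{self}
Let $d\le1$, $W>0$ and $N>0$. There are $T\in(0,1)$ and smooth positive radial solutions of $v_t=\Delta v$, $w_t=d\Delta w-\lambda vw$ in $\R^n\times[0,1)$ such that
\[
 w\le W,\qquad v(x,0)\le C(1+|x|)e^{\frac{|x|^2}4},\qquad I_T[w]>N .
\]
\end{lem}
\begin{proof}
With $d\theta$ the normalized measure on $S^{n-1}$, let
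\[
 V(\xi):=\int_0^\infty\!\!\int_{S^{n-1}}c\,e^{-c^2+c\,\xi\cdot\theta}\,d\theta\,dc .
\]
This function increases with $|\xi|$, and it satisfies $V\le C(1+|\xi|)e^{|\xi|^2/4}$ and $\int_{\R^n}V\Gamma_1=\int_0^\infty c\,dc=\infty$. For $\eps>0$, the function $v:=\frac\eps{\lambda(1-t)}V\big(\frac x{\sqrt{1-t}}\big)$ is a superposition of the solutions $e^{-c^2(1-t)+c\,x\cdot\theta}$ of the heat equation.

The operator $-d\Delta+\frac12\xi\cdot\nabla+\eps V$ is self-adjoint with compact resolvent in $L^2(\R^n;\Gamma_d\,d\xi)$. Let $\alpha>0$ be its lowest eigenvalue and $\varphi$ its positive radial eigenfunction with $\varphi(0)=1$. Compactly supported test functions show that $\alpha\to0$ as $\eps\to0$, so we may assume $\alpha\le1$. For any $\delta>0$,
\[
 w:=\delta(1-t)^\alpha\varphi\Big(\frac x{\sqrt{1-t}}\Big)
\]
solves the second equation. In the variable $s=|\xi|$, the function $y:=-\varphi'$ satisfies
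\begin{equation}\label{ode}
 d\big(s^{n-1}e^{-\frac{s^2}{4d}}y\big)'=s^{n-1}e^{-\frac{s^2}{4d}}(\alpha-\eps V)\varphi,\qquad y(0)=0 .
\end{equation}
If the bracket on the left were negative somewhere, it would decrease from there on, because $V$ increases. This would contradict $y\in L^2(\R^n;\Gamma_d\,d\xi)$. Hence $y\ge0$, $\varphi\le1$ and $\int_0^\infty y\le1$.

It follows that $d\,y'\le\frac s2y+\alpha$, so $y\le\frac\alpha d\,se^{s^2/(4d)}$. In particular, $\varphi\to1$ locally uniformly as $\eps\to0$. For $s\ge1$, the same differential inequality gives $y(s)\le C(y(s')+1)$ for all $s'\in[s-\frac1s,s]$. Averaging over $s'$, we find $c_1>0$, independent of $\eps$, such that
\begin{equation}\label{ylin}
 y(s)\le c_1s\qquad\mbox{for all }s>0 .
\end{equation}

Let $\gamma:=\int_{\R^n}\nabla\Gamma_1\cdot\nabla\varphi=\frac12\int_{\R^n}|\xi|\,y\,\Gamma_1$. We claim that $\gamma/\alpha\to\infty$ as $\eps\to0$. Testing the eigenvalue equation with $\Gamma_1$ gives
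\begin{equation}\label{id}
 (1-d)\gamma+\alpha\int_{\R^n}\varphi\,\Gamma_1=\eps\int_{\R^n}V\varphi\,\Gamma_1,
\end{equation}
and $\int_{\R^n}V\varphi\,\Gamma_1\to\infty$ by Fatou's lemma. If $d<1$, the test function $1$ shows that $\alpha\le\eps\int_{\R^n}V\Gamma_d\le C\eps$, and the claim follows from (\ref{id}). If $d=1$, then (\ref{id}) gives $\eps/\alpha\to0$, so that by (\ref{ode}),
\[
 \frac1\alpha s^{n-1}e^{-\frac{s^2}4}y(s)\to\int_0^s\eta^{n-1}e^{-\frac{\eta^2}4}d\eta\qquad\mbox{for all }s>0 .
\]
The limit is not integrable against $s\,ds$, and Fatou's lemma again proves the claim.

Now fix $\delta:=\min\{W,\frac2{c_1\chi_1}\}$. By (\ref{ylin}) we have $\int_{\R^n}y^2\Gamma_1\le2c_1\gamma$, and therefore
\[
 I_1[w]=\frac{\chi_1\delta\gamma}\alpha-\frac{\chi_1^2\delta^2}{8\alpha}\int_{\R^n}y^2\Gamma_1\ge\frac{\chi_1\delta\gamma}{2\alpha}>N
\]
for some small $\eps$. Since $|\nabla w|\le C(1-t)^{\alpha-1}|x|$, the inner integral in $I_T[w]$ is bounded in modulus by $C(1-t)^{\alpha-1}$. By dominated convergence, $I_T[w]\to I_1[w]$ as $T\nearrow1$.
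\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume $K>1$. Take $v$, $w$ and $T$ from Lemma \ref{self} with $N=\ln K$. For small $\ell>0$ let
\[
 v_0(x):=\ell^{-2}v(x/\ell,0),\qquad w_0(x):=w(x/\ell,0),\qquad x\in\bom .
\]
First take $u_0\equiv0$. Then (\ref{00}) reduces to two successive linear equations, and its solution $(0,v^\ell,w^\ell)$ is global. The functions $v_\ell(x,t):=\ell^2v^\ell(\ell x,\ell^2t)$ and $w_\ell(x,t):=w^\ell(\ell x,\ell^2t)$ solve the Neumann problem for
\[
 \partial_tv_\ell=\Delta v_\ell,\qquad\partial_tw_\ell=d\Delta w_\ell-\lambda v_\ell w_\ell+\ell^2(r-\mu w_\ell)
\]
in $B_{R/\ell}(0)$, with data $v(\cdot,0)$ and $w(\cdot,0)$.

By scaling, the Neumann heat kernels $G_\ell$ of these balls satisfy (\ref{G1}) uniformly in $\ell$. They dominate $\Gamma$ and have unit mass, so as $\ell\to0$ they converge to $\Gamma$ in $L^1$, and locally smoothly for $t>0$. Choosing $a$ in (\ref{G1}) with $aT<1$, we see that $v_\ell\to v$ boundedly on compact subsets of $\R^n\times[0,T]$. The $w_\ell$ are uniformly bounded, and bounded solutions of the limiting Cauchy problem are unique because $v\ge0$. Interior estimates therefore give $\nabla w_\ell\to\nabla w$ locally uniformly in $\R^n\times[0,T]$. Testing with $w_\ell$ times a squared cutoff also shows that $\int_0^T\int_{B_1(y)\cap B_{R/\ell}(0)}|\nabla w_\ell|^2\le C$ for all $y$ and $\ell$. Together with (\ref{G1}), this controls the contribution of large $|y|$. Hence the scale-invariant quantity
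\[
 \int_0^{\ell^2T}\!\!\io\Big\{\chi_1\nabla G\cdot\nabla w^\ell-\frac{\chi_1^2}4G|\nabla w^\ell|^2\Big\}dy\,dt,\qquad G=G(\ell^2T-t,0,y),
\]
converges to $I_T[w]$. Fix $\ell$ such that it exceeds $\ln K$.

By (\ref{G1}), this expression is continuous with respect to $w^\ell\in C^0([0,\ell^2T];W^{1,q}(\Omega))$ for $q>\max\{n,2\}$. Now replace $u_0$ by a small positive constant, so that (\ref{init}) holds. By Lemma \ref{loc}, the solution still exists on $[0,\ell^2T]$, and the expression still exceeds $\ln K$. Inequality (\ref{jensen}), which does not require admissibility, gives $u(0,\ell^2T)>Ku_0$.
\end{proof}

\section{Appendix: A weighted convolution inequality}
\begin{lem}\label{conv}
Let $a>1$ and $\kappa\ge1$. There is $C=C(n,R,a,\kappa)$ such that for all $x,z\in\bom$, $\sigma,\varrho\in(0,1]$ and $U\in\U(x,\sigma)$ we have $\io\Gamma_{a\sigma}(\cdot-x)U\le C$ and
\[
 \io\Gamma_{a\sigma}(y-x)U(y)\Gamma_{a\kappa\varrho}(y-z)\,dy\le C\max\Big\{1,\frac\sigma\varrho\Big\}^{\frac14}\Gamma_{a^2(\sigma+\kappa\varrho)}(z-x).
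\]
\end{lem}
\begin{proof}
Let $\ell:=\sqrt{\min\{\sigma,\varrho\}}$. For $|y-y'|\le\ell$ we have
\[
 \Gamma_{a\sigma}(y-x)\le C\Big(1+\frac{|y'-x|}{\sqrt\sigma}\Big)^{-n-1}\Gamma_{a^2\sigma}(y'-x),\qquad\Gamma_{a\kappa\varrho}(y-z)\le C\,\Gamma_{a^2\kappa\varrho}(y'-z).
\]
We average the product over $y'\in\Omega\cap B_\ell(y)$, a set of measure at least $\ell^n/C$. By Fubini's theorem and (\ref{U}), the second integral in the statement is at most
\[
 C\Big(\frac\sigma{\ell^2}\Big)^{\frac14}\int_{\R^n}\Gamma_{a^2\sigma}(y'-x)\Gamma_{a^2\kappa\varrho}(y'-z)\,dy',
\]
which is the claimed bound. The first integral is treated in the same way, with $\ell=\sqrt\sigma$ and without the second Gaussian.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{amann} H.~Amann: Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems. In: {\em Function Spaces, Differential Operators and Nonlinear Analysis}, Teubner, 1993, 9--126.
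\bibitem{black} T.~Black: Global generalized solutions to a forager-exploiter model with superlinear degradation and their eventual regularity properties. {\em Math. Models Methods Appl. Sci.} 30 (2020); arXiv:1911.02321.
\bibitem{CCJ1} H.~Cao, J.~Chu, H.-Y.~Jin: Periodic dynamics in a forager-exploiter system under homogeneous and heterogeneous resource environments. arXiv:2607.19081.
\bibitem{CCJ2} H.~Cao, J.~Chu, H.-Y.~Jin: Parabolic-elliptic reduction suppresses Hopf bifurcation in a forager-exploiter system with cascade taxis. arXiv:2607.22986.
\bibitem{cao} X.~Cao: Global radial renormalized solution to a producer-scrounger model with singular sensitivities. {\em Math. Models Methods Appl. Sci.} 30 (2020).
\bibitem{davies} E.~B.~Davies: {\em Heat Kernels and Spectral Theory}. Cambridge University Press, 1989.
\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, N.~N.~Ural'ceva: {\em Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., 1968.
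\bibitem{LW} J.~Lankeit, M.~Winkler: A generalized solution concept for the Keller-Segel system with logarithmic sensitivity: global solvability for large nonradial data. {\em NoDEA} 24 (2017).
\bibitem{LY} P.~Li, S.-T.~Yau: On the parabolic kernel of the Schr\"odinger operator. {\em Acta Math.} 156 (1986), 153--201.
\bibitem{LS} P.-L.~Lions, A.-S.~Sznitman: Stochastic differential equations with reflecting boundary conditions. {\em Comm. Pure Appl. Math.} 37 (1984), 511--537.
\bibitem{SWY} F.~Shi, W.~Wang, G.~Yang: Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension. arXiv:2612.03707.
\bibitem{tania} N.~Tania, B.~Vanderlei, J.~P.~Heath, L.~Edelstein-Keshet: Role of social interactions in dynamic patterns of resource patches and forager aggregation. {\em Proc. Natl. Acad. Sci. USA} 109 (2012), 11228--11233.
\bibitem{tao} Y.~Tao: Boundedness in a chemotaxis model with oxygen consumption by bacteria. {\em J. Math. Anal. Appl.} 381 (2011), 521--529.
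\bibitem{TW12} Y.~Tao, M.~Winkler: Eventual smoothness and stabilization of large-data solutions in a three-dimensional chemotaxis system with consumption of chemoattractant. {\em J. Differential Equations} 252 (2012), 2520--2543.
\bibitem{TW} Y.~Tao, M.~Winkler: Large time behavior in a forager-exploiter model with different taxis strategies for two groups in search of food. {\em Math. Models Methods Appl. Sci.} 29 (2019), 2151--2182. Preprint version: Analysis of a one-dimensional forager-exploiter model, arXiv:1902.00848.
\bibitem{wang} J.~Wang: Global existence and stabilization in a forager-exploiter model with general logistic sources. arXiv:2108.00590.
\bibitem{WW} J.~Wang, M.~Wang: Global bounded solution of the higher-dimensional forager-exploiter model with/without growth sources. {\em Math. Models Methods Appl. Sci.} 30 (2020); arXiv:1911.12946.
\bibitem{win19} M.~Winkler: Global generalized solutions to a multi-dimensional doubly tactic resource consumption model accounting for social interactions. {\em Math. Models Methods Appl. Sci.} 29 (2019), 373--418.
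\end{thebibliography}
\end{document}
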